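\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\mG}{\mathcal{G}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\iw}{\mathcal{IW}}
\newcommand{\sd}{\mathcal{SD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde{\Gamma}}

\begin{document}

\title{Ideal Whitehead Graphs in $Out(F_r)$:\\ Achieved Graphs of Maximal Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Handel and Mosher asked which graphs are ideal Whitehead graphs of fully irreducible elements of $Out(F_r)$, and Pfaff answered this for connected five-vertex graphs in rank three. We treat, in every rank, the graphs of maximal index, which are those of parageometric outer automorphisms. A connected graph of this kind is a tree with $2r$ vertices and between $3$ and $r$ leaves. Conversely, every tree with $2r$ vertices and between $3$ and $r-300$ leaves occurs, and a finite combinatorial criterion decides the remaining trees. We also classify, up to isomorphism, all such graphs with at most $r/17$ leaves, connected or not.
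\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r\ge 3$. We study which finite graphs arise as the ideal Whitehead graph of an element of $Out(F_r)$, concentrating on the graphs that are as large as the index inequality allows.

\subsection{Main result}

An outer automorphism is \emph{fully irreducible} if no conjugacy class of nontrivial proper free factors is periodic under it. To each nongeometric fully irreducible $\phi$, Handel and Mosher \cite{hm11} attach a finite simplicial graph $\iw(\phi)$, and they ask which graphs arise. We call these graphs \emph{achieved in rank $r$}. Pfaff \cite{pIII} proved that eighteen of the twenty-one connected five-vertex graphs are achieved in rank $3$.

For a graph $\mG$ whose components have $k_1,\dots,k_c$ vertices, put $\iota(\mG)=\sum(k_i-2)$. An achieved graph has all $k_i\ge3$, and $\iota(\mG)\le 2r-2$ by \cite{gjll}. So a connected achieved graph can have up to $2r$ vertices, one more than the graphs considered in \cite{pI,pII,pIII}. Our first theorem concerns these largest connected graphs. Throughout, a \emph{leaf} is a vertex of valence one.

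\begin{thmA}
Let $\mG$ be a connected simplicial graph with $2r$ vertices, $n$ of which are leaves.
\begin{enumerate}
\item If $\mG$ is achieved in rank $r$, then $\mG$ is a tree and $3\le n\le r$.
\item If $\mG$ is a tree and $3\le n\le r-300$, then $\mG$ is achieved in rank $r$.
\item If $\mG$ is a tree and $n=r$, then $\mG$ is achieved in rank $r$ if and only if each non-leaf vertex is adjacent to exactly one leaf.
\end{enumerate}
\end{thmA}

Thus the shape of the tree is irrelevant outside a window of bounded width. The second theorem allows disconnected graphs. Its last part involves the \emph{slide diagram} $\sd(\mG)$, an explicit finite directed graph defined in Subsection \ref{ss:slides}.

\begin{thmB}
Let $\mG$ be a simplicial graph with $n$ leaves and $\iota(\mG)=2r-2$, each of whose components has at least three vertices.
\begin{enumerate}
\item If $\mG$ is achieved in rank $r$, then $\chi(\mG)\ge1$ and $n\ge3$.
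\item If $r\ge17n$, then these two conditions are also sufficient.
\item If $\chi(\mG)=1$, then $\mG$ is achieved in rank $r$ if and only if $n\ge3$ and $\sd(\mG)$ contains a complete loop.
\end{enumerate}
\end{thmB}

\begin{cor}\label{c:three}
Exactly nineteen connected graphs with at least five vertices are achieved in rank $3$. They are the eighteen graphs of \cite{pIII} and the tripod with legs of lengths $1,2,2$.
\end{cor}

We have not optimized the constants. For trees with $r-300<n<r$ we give the finite test of Theorem B(3), but not a list. Graphs with $\chi\ge2$ and more than $r/17$ leaves are not classified here.

\subsection{An ideal Whitehead graph definition}

Let $T$ be the attracting $\mathbb R$-tree of $\phi$. The lines of the attracting lamination $\Lambda$ embed in $T$. For $b\in T$, let $W_b$ be the graph with a vertex for each direction at $b$ and an edge for each pair of directions traversed by a line of $\Lambda$. It is connected, and $\iw(\phi)$ is the disjoint union of the $W_b$, with one $b$ taken from each orbit of branch points \cite[\S3]{hm11}.

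\subsection{Context and related work}

The model for such questions is the theorem of Masur and Smillie \cite{ms93} on the singularities of pseudo-Anosov maps. Coulbois and Lustig \cite{cl15} realized every list $(k_i)$ with $\sum(k_i-2)\le2r-3$. For connected graphs with $2r-1$ vertices, Pfaff found in each rank an unachieved graph \cite{pI}, showed that the complete graph is achieved \cite{pII}, and gave achieved graphs with cut vertices \cite{pIV}. These results concern ageometric outer automorphisms. J\"ager and Lustig \cite{jl08} gave in each rank an automorphism with $2r$ attracting fixed points, and hence one achieved connected graph with $2r$ vertices.

Our methods have several sources. Searching for loops in a finite diagram of folds follows Pfaff's ideal decomposition diagrams \cite{pI}. Our slides are a version for trees of Rauzy induction \cite{r79}, and they run the Rips machine \cite{bf95} backward. Reading the lamination of $\phi^{-1}$ in a band complex dual to $T$ is an idea of \cite{hm07}; see also \cite{ch12}. The main work is in Section \ref{s:build}, where we construct loops for prescribed graphs.

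\section{Preliminary definitions and notation}

\subsection{Attracting trees and train track maps}

We use the train track language of \cite{bh92}, and write pNP for periodic Nielsen path. Let $\phi$ be nongeometric and fully irreducible, with attracting tree $T$. We pass to powers freely, so the periodic directions and periodic boundary points that occur below are fixed. We use the following known facts.

\begin{itemize}
\item[(F1)] \cite{bh92,gjll,hm11} No nontrivial conjugacy class is $\phi$-periodic, and $F_r$ acts freely on $T$. Each automorphism $\Phi$ representing $\phi$ has a homothety $H$ of $T$, of ratio $\lambda>1$, with $H(\gamma z)=\Phi(\gamma)H(z)$. Each branch point $b$ is fixed by exactly one such homothety, and each direction at $b$ contains a unique ray invariant under it. If $\gamma_j\in F_r$ tends to an attracting fixed point of $\Phi$, then $d(b,\gamma_jb)\to\infty$.

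\item[(F2)] \cite{hm11} Each arc of $T$ is a finite union of segments of lines of $\Lambda$. If $b$ is fixed by $H$, then each nondegenerate such segment takes a translate of every turn in $W_b$. (Long segments do by minimality of $\Lambda$; now apply $H^{-1}$.)

\item[(F3)] \cite{gl95,gjll} We have $\iota(\iw(\phi))\le2r-2$, with equality exactly when $T$ is geometric. In that case $\phi$ is \emph{parageometric}. Otherwise $\phi$ is \emph{ageometric}, which means that a power has a pNP-free train track representative. The inverse of a parageometric is ageometric \cite{g05,hm07}.

\item[(F4)] \cite{gjll,hm11} Let $g$ be a pNP-free train track representative of $\psi$, and let $\Psi$ represent $\psi$ and have $a(\Psi)\ge2$ attracting fixed points in $\partial F_r$. Then the corresponding lift of $g$ has a unique fixed point, and the attracting points are the ends of the eigenrays from it, one in each gate. The sum of $a(\Psi)-2$ over such $\Psi$, taken up to conjugation by inner automorphisms, is $\iota(\iw(\psi))$.

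\item[(F5)] \cite{gjll,ll08} Under iteration of a suitable power of $\Phi$, every point of $\partial F_r$ converges to a fixed point, and each fixed point is attracting or repelling.

\item[(F6)] \cite{pII} A pNP-free train track map with primitive transition matrix and connected local Whitehead graphs represents an ageometric fully irreducible outer automorphism.
\end{itemize}

Let $\Gamma$ be a marked graph. A \emph{resolution} of $T$ is an equivariant family of finite subtrees $K_v\subset T$, indexed by the vertices of $\tG$, such that the trees of adjacent vertices intersect and, for each $z\in T$, the set $L(z)=\{v: z\in K_v\}$ spans a nonempty subtree. A geometric tree has a resolution over a rose \cite{gl95}. Collapsing a maximal tree gives one over any marked graph.

\subsection{Band structures and slide diagrams}\label{ss:slides}

A \emph{base graph} is a finite graph $\mG$ without loops, possibly with multiple edges, that has $\chi(\mG)=1$, an even number of vertices, and at least two edges in each component. Its number of leaves is
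\begin{equation}\label{e:leaves}
n=2+\sum_{p}\max(\operatorname{val}(p)-2,0).
\end{equation}

\begin{df}[Band structures]
Subdivide one edge of $\mG$ by a vertex $*$, the \emph{cusp}. Group the edges of the subdivided graph in pairs. For each pair take a labeled rectangle, a \emph{band}, and glue two opposite sides, its \emph{ends}, to the two edges, with either orientation. The other two sides are its \emph{rails}. The rails form a graph $B$ with the same vertices and valences as the subdivided graph. This \emph{band structure} is \emph{admissible} if $B$ is a tree. The two branches of $B$ at $*$ are then its \emph{halves}.
\end{df}

\begin{df}[Slides]
Suppose that the rails $x,y$ at $*$ belong to distinct bands $e,f$. Let $v$ be the other endpoint of $y$, and let $z\ne y$ be a rail at $v$. Detach the end of $e$ at $*$, and let $f$ fill the whole edge. Subdivide by a new cusp the edge of $\mG$ on which $z$ ends at $v$. Reattach $e$ to the half-edge next to $v$, so that $x$ again ends at the cusp. The band already on that edge keeps the other half-edge. We call this a \emph{slide}, in which $e$ \emph{wins} over $f$ and \emph{passes} $v$.
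\end{df}

Let $\bar x$ be the other rail of $e$, and $p$ its endpoint on the end that was detached. The slide cuts $v$ out of the path $yz$ in $B$, together with the side branches at $v$, and inserts it in $\bar x$. The part from $p$ to $v$ is the new rail $y$. We say that $v$, $y$ and these side branches are \emph{moved}. Admissibility is preserved exactly when $\bar x$ is not in a moved branch.

\begin{df}[Slide diagrams]
The nodes of $\sd(\mG)$ are the admissible band structures on $\mG$, and its directed edges are the slides between them. A directed loop is \emph{complete} if every band wins along it.
\end{df}

A band structure defines a graph $\Gamma$ with a vertex for each component of $\mG$ and an edge for each band. A slide defines the proper full fold $e\mapsto fe$ between two such graphs.

\begin{lem}\label{l:complete}
Consider a complete loop.
\begin{enumerate}
\item Join two edges of $\mG$ at a vertex $v$ whenever some slide passes $v$ from one to the other. The resulting graph on the edges at $v$ is connected.
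\item If $\mG$ has a vertex of valence at least three, then at most one vertex is never moved, and such a vertex is a leaf.
\end{enumerate}
\end{lem}

\begin{proof}
Root $B$ at $*$.

(1) The edge of $\mG$ that carries the upward rail at $v$ changes only when $v$ is passed, and it stays in one component of the graph in question. Consider an edge at $v$ outside that component. The branch of $B$ that starts on it always lies below $v$ and never loses a vertex. Since we have a loop, it never gains one. So its rails are never $x$ or $\bar x$, and their bands never win, a contradiction.

(2) By (1), each non-leaf is passed. Suppose that two leaves are never moved. If they lie in one half, then passing their lowest common ancestor moves one of them. So the arc $P\subset B$ between them contains $*$, and only vertices of $P$ are passed. Hence $P$ never gains a vertex. It therefore never loses one, so $\bar x$ always lies in $P$. A band with a rail off $P$ never wins. Thus $B=P$, contrary to the hypothesis.
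\end{proof}

\section{Unachieved Graphs}

In this section $\phi$ is parageometric, $\mG=\iw(\phi)$, and $\psi=\phi^{-1}$.

\begin{lem}\label{l:turn}
Fix a resolution of $T$, and let $b$ be fixed by the homothety $H$ of $\Phi$.
\begin{enumerate}
\item Every end of $L(b)$ is an attracting fixed point of $\Phi^{-1}$.
\item For each end $X$ of $L(b)$ there is an edge $\tau(X)$ of $W_b$ such that, for all $v\in L(b)$ near $X$, the directions of $K_v$ at $b$ are exactly the two vertices of $\tau(X)$. Every edge of $W_b$ arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each finite subtree of $T$ is covered by finitely many $K_v$. So, for every sufficiently large finite subtree $K$, the ends of $L(b)$ are the accumulation points of $\{\gamma:\gamma^{-1}b\in K\}$. Replacing $K$ by $H^{\pm1}(K)$ shows that this closed set is $\Phi$-invariant. By (F1) it contains no attracting point of $\Phi$. By (F5) each of its points converges to a repelling point, and therefore is one.

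(2) Write each $K_v$, equivariantly, as a finite union of segments of lines of $\Lambda$. Call a point of $K_v$ special if it is an endpoint of one of these segments, or an endpoint or branch point of $K_v$ or of $K_v\cap K_w$ for a neighbor $w$. The action is free, so $b$ is special for only finitely many $v$. For every other $v\in L(b)$, the directions of $K_v$ at $b$ form an edge of $W_b$, and adjacent such vertices give the same edge. This defines $\tau$. By (F2), each edge of $W_b$ is given by infinitely many $v$, and these accumulate on an end.
\end{proof}

\begin{prop}\label{p:euler}
We have $\chi(\mG)\ge1$. If $\chi(\mG)=1$, then for each branch point $b$ the map $\tau$ is a bijection from all the attracting fixed points of $\Phi^{-1}$ to the edges of $W_b$.
\end{prop}

\begin{proof}
Let $W_b$ have $V_b$ vertices and $E_b$ edges, and let $\Phi_b$ be the automorphism associated with $b$. By Lemma \ref{l:turn}, $2\le E_b\le a(\Phi_b^{-1})$. Points in distinct orbits give automorphisms that are not conjugate by an inner automorphism. Summing over orbits and using (F3) and (F4), we get
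\[
\sum(E_b-2)\le\sum(a(\Phi_b^{-1})-2)\le\iota(\iw(\psi))\le2r-3=\sum(V_b-2)-1.
\]
Both claims follow.
\end{proof}

\begin{prop}\label{p:converse}
If $\chi(\mG)=1$, then $\sd(\mG)$ has a complete loop whose folds compose to a representative of a power of $\psi$.
\end{prop}

\begin{proof}
\emph{Step 1: the folds.} Let $g\colon\Gamma\to\Gamma$ be a pNP-free representative of $\psi$. By (F4) and Proposition \ref{p:euler}, each branch point $b$ determines a point of $\tG$ whose gates correspond to the edges of $W_b$. Call these points \emph{marked}. The sum of $\operatorname{val}-2$ over $\Gamma$ is $2r-2$, and the gates at marked points account for $2r-3$. So there is exactly one illegal turn.

Fold it continuously, following the Stallings decompositions of the powers of $g$. The marked points and their gates persist, so there is exactly one illegal turn at all times. A fold therefore cannot stop at an unmarked point, which would then have three gates. Nor can it identify two marked points, since lifts of $g$ permute them. So it continues until exactly one of the two folded edges reaches a marked point. Starting at such a moment, we obtain a periodic sequence of proper full folds $\Gamma_i\to\Gamma_{i+1}$ in which the vertices are the marked points. We identify the vertex set of each $\tG_i$ with the set of branch points of $T$. A lift of the first return map acts on this set as the contraction $h=H^{-1}$.

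\emph{Step 2: an arc for each edge.} Let $Y(z)\subset\tG_i$ be the union of the eigenrays from the vertex $z$. By Proposition \ref{p:euler}, its vertices lie in $L(z)$. For an edge $k$ of $\tG_i$, put $\Omega_k=\{z:k\subset Y(z)\}$, and let $I_k\subset T$ be its closed convex hull. The set $\Omega_k$ is bounded. It is infinite, because an eigenray crosses infinitely many translates of $k$.

For a vertex $p$ of $W_b$, let $R_p$ be the invariant ray in that direction. For an edge $\eps=pq$, let $\ell_\eps=R_p\cup R_q$. We claim:
\begin{itemize}
\item[(a)] If $k$ starts at $b$ in the gate $\eps$, then $I_k\subset\ell_\eps$.
\item[(b)] Branch points in one component of $T-I_k$ lie on one side of $k$ in $\tG_i$.
\end{itemize}
For (a), take $h$ fixing $b$, and a vertex $w$ far out on the eigenray in $\eps$. For large $j$, the $j$th image of $k$ contains $w$, so $h^j(\Omega_k)\subset K_w$. These sets shrink to $b$, and near $b$ the tree $K_w$ lies in the invariant line $\ell_\eps$.

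For (b), note that only one direction of $\Gamma_i$ fails to begin an eigenray. So $Y(z)$ meets $Y(z')$ whenever $z,z'$ are adjacent, and then $Y(h^jz)$ meets $Y(h^jz')$. Let $z_1,z_2$ lie in one component of $T-I_k$. By bounded backtracking \cite{gjll}, the vertices of the path from $h^{-j}z_1$ to $h^{-j}z_2$ lie within a uniform distance of the corresponding arc of $T$. For large $j$, their images under $h^j$ miss $I_k$. The sets $Y(\cdot)$ of these images connect $z_1$ to $z_2$ without crossing $k$.

\emph{Step 3: the folds are slides.} Consider a fold $e\mapsto fe'$, lifted to the universal covers. Let $f$ end at $b$ in the gate $\eps'$. Let $e'$ start at $b$ in the gate $\eps''\neq\eps'$, and let $f''$ be the other edge in $\eps''$. Here $I_e,I_f$ refer to $\Gamma_i$, and $I_{e'},I_{f''}$ to $\Gamma_{i+1}$. We have $I_{e'}=I_e$, and by (a) this arc lies in $\ell_{\eps'}\cap\ell_{\eps''}$. So $\eps'$ and $\eps''$ share a vertex $v$, and $I_e\subset R_v$. Both $I_f$ and $I_{f''}$ contain $b$, since $\bar f$ and $f''$ begin eigenrays at $b$.

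We claim that $I_{e'}\cap I_{f''}\subset I_e\cap I_f$. This is clear if $I_e\subset I_f$. Otherwise the component $D$ of $T-I_f$ containing $R_v-I_f$ meets $\Omega_e$. By (b), for every branch point $z\in D$ the tree $Y(z)$ lies on the same side of $f$ as $e$, and so misses $b$. Hence $I_{f''}$ misses $D$, which proves the claim.

So the length of the overlap of the two arcs at the illegal turn does not increase. Over one period it is multiplied by a factor greater than one, so it is always zero. Now regard each edge $k$ of $\Gamma_i$ as a band between two edges of $\mG$, with one rail for each endpoint of $I_k$. Attach the two bands of the illegal turn in the order of their arcs along the line. In the fold above, $I_e$ lies beyond both $I_f$ and $I_{f''}$ along $R_v$. This says exactly that the fold is the slide in which $e$ passes $v$.

\emph{Step 4: admissibility.} Suppose that a component $C$ of a rail graph is a tree not containing the cusp. Paths in $C$ give legal paths, so the vertices of $C$ lift to distinct vertices of $\tG_i$. Label each lifted rail by its endpoint of $I_k$. Let $p$ be a vertex of $C$, lying over $b$. Every $z\ne b$ with $b\in Y(z)$ lies in $\Omega_k$ for edges $k$ in two different gates at $b$. If $p$ is a leaf, it follows that no such $z$ lies on $R_p$, so the rail at $p$ has label $b$. If $p$ is not a leaf, it follows that the label farthest along $R_p$ occurs on two rails at $p$. The first statement gives at least as many distinct labels as $C$ has leaves. The second gives at most the number of edges minus the number of non-leaves, which is one fewer. So no such $C$ exists.

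Since $\chi(B)=1$, the component containing the cusp is therefore always a tree. Then the other components never lose a vertex under a slide. By periodicity they never gain one, so a band with a rail in one of them never wins. But every band wins, because $g$ is expanding. Hence $B$ is a tree, and a suitable number of periods forms a complete loop.
\end{proof}

\begin{prop}\label{p:leaves}
Suppose that $\chi(\mG)=1$ and that $\mG$ has $V$ vertices and $n$ leaves. Then $3\le n\le V/2$. If $n=V/2$, then each non-leaf is adjacent to exactly one leaf.
\end{prop}

\begin{proof}
Take the loop of Proposition \ref{p:converse}. If $n=2$, then by \eqref{e:leaves} $B$ is an arc whose endpoints lie in one component of $\mG$. It gives a nontrivial reduced closed path in $\Gamma$. Each fold carries this path, up to homotopy, to the next one. This contradicts (F1).

Call a rail \emph{terminal} if it ends at a leaf. A rail at the cusp is never terminal. Otherwise only its band could win, and each win would leave that half unchanged. It follows that a terminal rail changes only when it is the rail $\bar x$ of the winner. So a band with two terminal rails would never win. Hence $n$ is at most the number $V/2$ of bands.

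If $n=V/2$, each band always has exactly one terminal rail, and for the winner it is $\bar x$. Its leaf is not $p$, since otherwise the slide would give $f$ two terminal rails. Thus $p$ is the endpoint of $\bar x$ nearer to the cusp. Such a slide does not change, for any vertex, the edge of $\mG$ that carries its upward rail. Each leaf $l$ is at some time the leaf of $\bar x$. The lower endpoint $u$ of $x$ is then the neighbor of $l$ in $\mG$, and the upward rail of $u$ lies on the edge $ul$. So distinct leaves have distinct neighbors.
\end{proof}

\section{Representative construction strategies}\label{s:build}

\subsection{Underlying strategy}

A complete loop is all that we need. No separate check for Nielsen paths is required.

\begin{prop}\label{p:realize}
Let $\mG$ be a base graph with $\iota(\mG)=2r-2$ and at least three leaves. Suppose that $\sd(\mG)$ has a complete loop. Then the graph obtained from $\mG$ by deleting the two-vertex components and merging parallel edges is achieved in rank $r$.
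\end{prop}

\begin{proof}
\emph{Step 1: the map.} The graph $\Gamma$ is connected of rank $r$, and the folds compose to a homotopy equivalence $g\colon\Gamma\to\Gamma$, representing some $\psi$. Each fold preserves the edge of $\mG$ on which a direction lies, and the turn it takes joins two different edges of $\mG$. The first fold identifies the two directions at the cusp. So $g$ is a train track map whose gates are the edges of $\mG$.

Whenever the winner changes, the new winner wins over the old one. So the transition matrix is irreducible. Its diagonal is positive, so it is primitive. By Lemma \ref{l:complete}(1), the taken turns connect the fixed directions at each vertex. The single nonfixed direction also lies in a taken turn. Thus the local Whitehead graphs are connected.

\emph{Step 2: an invariant tree.} Give each vertex $p$ of $\mG$ a length $l_p\ge0$, and each band $k$ a width $w_k>0$. Let a slide won by $e$ add $w_e$ to $l_p$ for each moved vertex $p$, and to $w_k$ once for each moved rail of $k$. For each edge $pq$, this preserves the difference between $l_p+l_q$ and the total width of the band ends on $pq$. The loop acts by $w\mapsto Mw$ and $l\mapsto l+Nw$, with $M$ primitive and $N\ge0$. Choose $w>0$ with $Mw=\lambda w$, where $\lambda>1$, and put $l=Nw/(\lambda-1)$. The loop then multiplies all lengths and widths by $\lambda$, so the preserved differences vanish. By Lemma \ref{l:complete}(2), $l_p>0$ except possibly at one leaf.

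For each vertex $v$ of $\tG$, take a star $K_v$ with a leg of length $l_p$ for each vertex $p$ of the corresponding component. An edge $pq$ corresponds to the arc between two tips. Use the bands to glue these arcs isometrically, dividing the arc at the cusp according to the two widths. The gluing pattern $\tG$ is a tree, so we obtain an $\mathbb R$-tree $T$ with resolution $(K_v)$. For an edge $k=vw$ of $\tG$, the arc $J_k=K_v\cap K_w$ has length $w_k$.

A slide does not change $T$. Indeed, it first attaches the product of the moved subtree with $[0,w_e]$ along the old end of $e$, which adds no points to $T$. It then carries $e$ across the widened band $f$, which does not change the identifications. So each lift $\tilde g$ gives a homothety $h$ of $T$ of ratio $1/\lambda$, twisted by the same automorphism. It maps $K_v$ into $K_{\tilde g(v)}$, respecting centers and legs, and
\begin{equation}\label{e:nest}
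h(J_k)\subset J_{k'}\quad\text{for every edge $k'$ of $\tilde g(k)$.}
\end{equation}

\emph{Step 3: there are no pNPs.} Let $\{e,f\}$ be a lift of the illegal turn. Then $J_e\cap J_f$ is a single point $z_*$. In one half of $B$, say that of $e$, all vertices have positive length. The tip of a leg $p$ of positive length lies only in the bands with a rail at $p$, and these carry it along their rails. So a reduced path that starts with $e$, and all of whose arcs $J_k$ contain $z_*$, follows a path in that half. In particular it is finite.

Suppose that $g$ has a pNP. After passing to a power, some lift $\tilde g$ fixes both endpoints of a path $\bar\alpha\beta$, where $\alpha,\beta$ are legal and start with $e,f$ \cite[Lemma 3.4]{bh92}. By \eqref{e:nest}, the fixed point of $h$ lies in $J_k$ for every edge $k$ of every eigenray from either endpoint. The paths $\bar\alpha$ and $\bar\beta$ begin such eigenrays, so this point is $z_*$. Continuing $\alpha$ along a second eigenray from its endpoint gives an infinite path of the kind just excluded. By (F6), $\psi$ is ageometric and fully irreducible. Put $\phi=\psi^{-1}$.

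\emph{Step 4: $T$ is the attracting tree of $\phi$.} A point fixed by $\gamma\neq1$ lies in $J_k$ for every edge $k$ on the axis of $\gamma$. So fixed arcs have bounded length. Since $h^{-1}$ expands them, arc stabilizers are trivial. A global fixed point would lie in every $J_k$, which Step 3 excludes. The distance to the minimal subtree is bounded and is multiplied by $\lambda$ under $h^{-1}$, so that subtree is dense. Every point of $T$ is interior to an arc: each center has two legs of positive length, and $h$ maps tips of such legs to interior points. So $T$ is minimal. By north--south dynamics \cite{ll03}, it is the attracting tree of $\phi$. It is dual to a finite band complex, so $\phi$ is parageometric.

\emph{Step 5: the graph.} Let $b$ be the center of $K_v$, and take the lift fixing $v$. Distinct vertices have distinct centers, since otherwise one lift would fix both and give a Nielsen path. Let $\eps=pq$ be a gate at $v$. Apply \eqref{e:nest} to the one or two edges in $\eps$ and to the powers of $\tilde g$. It shows that each $J_k$ along the eigenray in $\eps$ contains $b$, together with the germs of the legs $p,q$ if they have positive length. By Lemma \ref{l:turn} and (F4), the ends of $L(b)$ are exactly the ends $X_\eps$ of these eigenrays, and the edges of $W_b$ are the $\tau(X_\eps)$.

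If $l_p,l_q>0$, then $\tau(X_\eps)=pq$. If $l_q=0$, then $q$ is a leaf and $\tau(X_\eps)$ joins $p$ to another direction $d$. For the first edge $k$ of the eigenray, $J_k$ lies in the leg $p$. Hence $K_v$ does not contain the germ $d$, and $d$ is a new vertex playing the role of $q$. So $W_b$ is the corresponding component of $\mG$ with parallel edges merged. These graphs already contribute $2r-2$ to $\iota$, so by (F3) there are no other branch points.
\end{proof}

\subsection{Twists}

Suppose that both rails of a band lie in a tree. The band is \emph{straight} if the shortest path between its rails joins two corners on the same end of the band.

Let $e$ be straight, with $x$ at the cusp and $\bar x$ in the other half but not at the cusp. Let $e$ pass, in order, the vertices of the path from $*$ to $\bar x$. Each is reinserted just above $\bar x$, so this path is rotated cyclically, and we return to the original band structure. We call this loop the \emph{twist} by $e$.

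\begin{prop}\label{p:corona}
Let $\mG$ be obtained from a tree $K$ with at least two vertices by attaching one leaf $u'$ to each vertex $u$. Then $\sd(\mG)$ has a complete loop.
\end{prop}

\begin{proof}
Root $B$ at $*$. Call a set of bands \emph{closed} if it contains every band that has a rail below a rail of one of its members. We construct an admissible structure with three properties:
\begin{itemize}
\item the halves of $B$ are the two classes of the bipartition of $\mG$;
\item the lower endpoints of the two rails of each band are the corners of one end, which lies on an edge $uu'$;
\item no nonempty proper set of bands is closed.
\end{itemize}
If $K$ is an edge $uv$, put the cusp on it, and take one band with rails $*u,vu'$ and one with rails $*v,uv'$. In general, let $t$ be a leaf of $K$, let $v$ be its neighbor, and let $u\neq t$ be a neighbor of $v$ in $K$. Start with the structure for $K-t$. Transfer everything attached to $uv$ to the edge $tv$, and add a band from $uv$ to $tt'$ with rails $ut,vt'$. In $B$ this subdivides a rail below $u$ and hangs $t'$ from $v$. The new band has an old rail below it and an old rail above it, so the three properties persist.

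In this structure every band is straight with one rail in each half, and the rails at the cusp belong to distinct bands. This remains true during a twist. So the set of structures reached by parts of twists is strongly connected. Let $U$ be the set of bands that never win in it. Their rails never reach the cusp, so a rail below one of them stays below it. The band of such a rail cannot win, because its twist would bring the higher rail to the cusp. Thus $U$ is closed and proper, hence empty.
\end{proof}

\subsection{Mirrors and beads}

A \emph{partial pairing} of a base graph is a set of bands whose ends lie on distinct edges, with no cusp. Its \emph{rail graph} consists of the rails and the unpaired edges.

\begin{df}[Mirror systems]
A partial pairing is a \emph{mirror system} if its rail graph consists of a tree $Y$ with $m$ unpaired edges, the \emph{mirrors}, and $m+1$ other components, the \emph{beads}. Each bead must contain exactly one circle and exactly one unpaired edge, which lies on the circle.

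The \emph{cells} are the beads and the components of $Y$ minus the mirrors. A rail is \emph{exposed} if it separates two mirrors in $Y$ or lies on the circle of a bead. A band is \emph{open} if it has an exposed rail, and either its rails lie in different cells or it is straight in $Y$.
\end{df}

\begin{df}[Exchanges]
Let $k$ be a band with ends $pq$, $p'q'$ and rails $y=pp'$, $\bar y=qq'$ in $Y$. Suppose that there is a mirror on the $p$ side of $y$, and a mirror $\mu=vw$ on the $p'$ side, with $v$ nearer to $y$. Let $X$ be the component of $Y-\{y,\mu\}$ between them, and suppose that $\bar y$ is not in $X$. The \emph{exchange} along $y$ to $\mu$ moves the end $p'q'$ of $k$ to $\mu$, so that the rails of $k$ become $pw$ and $qv$, and $p'q'$ becomes a mirror.
\end{df}

An exchange transplants $X$ into $\bar y$, so its result is a mirror system. We will use the following observation twice.
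\begin{itemize}
\item[(R)] If $\bar y$ lies beyond $\mu$ and $k$ is not straight, then the exchange can be undone by an exchange.
\end{itemize}
Indeed, afterward the vertices $p,w,q,v,p',q'$ occur in this order along an arc, and we exchange along $qv$ to $p'q'$.

\begin{prop}\label{p:mirror}
Let $\mY$ be a set of mirror systems on $\mG$, each having five mirrors on one arc. Suppose that any member can be reached from any other by exchanges within $\mY$. Suppose also that each band is open in some member, or is moved by some exchange within $\mY$. Then $\sd(\mG)$ has a complete loop.
\end{prop}

\begin{proof}
Given a mirror system, join the unpaired edges of $m$ of the beads to the mirrors by new bands, called \emph{carriers}. This replaces each mirror by a path through a \emph{resting} bead. Join the last bead to one half of a subdivided edge. This inserts that \emph{traveling} bead into a rail, with the cusp just in front of it. The result is an admissible band structure. We describe three kinds of paths in $\sd(\mG)$.

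\emph{Travel.} When the carrier of the traveling bead wins, the bead and the cusp jump over the next vertex into any other rail there, and nothing else changes. So the bead can follow any reduced path ahead of it, and can pass resting beads.

\emph{Bounce.} When the bead reaches a mirror, let the carrier on that mirror win until it has passed through the traveling bead. The two beads have then traded roles, and the new traveling bead is headed back.

\emph{Exchange.} Let a bead $Z$ with carrier $e$ enter the rail $y$ from $p$. Let $k$ win until it has passed through $Z$ and landed on the unpaired edge of $Z$. This inserts $Z$ in $\bar y$. Then let $e$ win along the path from $p'$ to $v$, and land on $\mu$. These slides are admissible because $\bar y\not\subset X$. Now $k$ is the carrier of $Z$, which rests on $p'q'$, and $e$ has rails $pw,qv$. The bead from $\mu$ is traveling toward $p$. So the exchange is realized, and the only bands that have changed roles have won.

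Let $\mathcal S$ be the finite set of band structures obtained from members of $\mY$ in which the traveling bead is on a rail of $Y$, or has just bounced, and has a mirror ahead. From such a structure we can bounce at an outermost mirror, after which all other mirrors lie ahead. So we can cross, in either direction, any rail that separates two mirrors. In particular we can realize every exchange. A round trip from an outermost mirror $\mu_0$ to a mirror $\nu$ permutes cyclically the traveling bead and the beads at $\nu$ and $\mu_0$. These $3$-cycles generate the alternating group on the beads. Hence every carrier can be made to win, and any two beads can be placed on any two mirrors.

Next let $k$ be open, with both rails in $Y$ and with $y$ exposed. If $k$ is straight, let the traveling bead enter $y$ from the side containing $\bar y$, and twist by $k$. Otherwise a mirror lies between $y$ and $\bar y$, and we exchange to it and back by (R). In both cases $k$ wins.

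If a rail of $k$ lies on a bead, take mirrors $\mu_1,\dots,\mu_5$ in order along an arc. Rest the one or two beads concerned on $\mu_2$ or $\mu_4$, so that $\mu_3$ separates the rails of $k$. Regard these beads and their carriers as part of $Y$. The previous case then applies.

So from any structure in $\mathcal S$ we can make any given band win and return to $\mathcal S$. Indeed, the band keeps its role until it wins, and we have treated every role. Do this for all bands in turn, and repeat. Since $\mathcal S$ is finite, we obtain a complete loop.
\end{proof}

We build mirror systems with two operations. Let $\alpha,\beta$ be unpaired edges on an arc of a rail tree, with an unpaired edge between them. A band from $\alpha$ to $\beta$ can be glued in two ways. The \emph{pinch} has one rail joining the outer endpoints and one joining the inner endpoints. It shortens the arc and closes the middle part into a circle. The \emph{reversal} reinserts the middle part backward.

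\subsection{Strategy I: graphs with few leaves}

\begin{prop}\label{p:few}
Let $\mG$ be a base graph with $n$ leaves and $\iota(\mG)=2r-2$. If $r\ge17n$, then $\sd(\mG)$ has a complete loop.
\end{prop}

\begin{proof}
List the components $C_1,\dots,C_c$ with the polygons (components that are circles) first and the trees last. Choose a spanning tree in each. There are $c-1$ edges outside these trees, and for $j<c$ at least $j$ of them lie in $C_1\cup\dots\cup C_j$. So we can pair one edge of the spanning tree of each $C_j$, $j\ge2$, with a non-tree edge of an earlier component, using each non-tree edge once. The rail graph is a tree $B_1$ with $n$ leaves and $2r-1$ unpaired edges.

The path between the rails of a band contains an unpaired edge, by induction on the component containing its non-tree edge. If that component is a polygon, the path contains the whole spanning tree of $C_1$. The other components have at most $n-2$ non-tree edges in all, by \eqref{e:leaves}. So we can reserve at most $n-1$ unpaired edges such that the rails of every band are separated by one of them. Reserve also one unpaired edge in each tree component. Following the bands onward from any $C_j$ leads to a tree component, so each band has a rail that separates two reserved edges. The number of reserved edges is $s\le3n/2$.

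Cut $B_1$ at its branch vertices and delete the reserved edges. This leaves at most $2n-3+s$ arcs. Together they contain at least
\[
\tfrac13\bigl(2r-1-s-2(2n-3+s)\bigr)\ge\tfrac12(r+1)
\]
disjoint triples of consecutive unpaired edges. Write $r=2a+b$ with $b\in\{0,1\}$. Pinch the outer edges of $a$ triples, and apply a reversal to $b$ further triples. We obtain $a$ beads and $2r-1-3a-2b=a-1$ mirrors. Every band has an exposed rail and has its rails in different cells. Since $a-1>4n$, five mirrors lie on one arc. Proposition \ref{p:mirror} applies to this single mirror system.
\end{proof}

\subsection{Strategy II: trees}

When there are many leaves, we use a bounded number of mirrors and move them by exchanges.

A \emph{slot} is an unpaired edge $ol$ such that $l$ is a leaf, possibly after contracting some rails. We call $o$ its \emph{owner}. Let $\eps=uu^+$ be an unpaired edge leaving a subtree $X$ at $u$. To \emph{hang} $X$ in the slot is to pair $\eps$ with $ol$, using the rails $ou$ and $lu^+$.

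\begin{lem}[Rings]\label{l:ring}
Let $X_0,\dots,X_s$, with $s\ge1$, be disjoint subtrees of a mirror system, and let $\eps_i$ be an edge of $\mG$ from $X_i$ to $X_{i+1}$, with indices modulo $s+1$. Suppose that $\eps_w$ is a mirror and that the other $X_i$ hang, by the edges $\eps_i$, in $s$ slots. Suppose that the owners lie in a subtree that is disjoint from the $X_i$ and contains a mirror. Then an exchange hangs $X_w$ in the slot of $X_{w+1}$ and makes $\eps_{w+1}$ a mirror. Repeating this step returns to the initial system. On the way each $\eps_i$ is a mirror, and each of the $s$ bands is moved.
\end{lem}

\begin{proof}
Exchange along the rail from the owner to $X_{w+1}$, to the mirror $\eps_w$. This is allowed because the other rail is attached to $X_{w+2}\ne X_{w+1}$. The step permutes the finite set of such arrangements.
\end{proof}

\begin{prop}\label{p:trees}
Let $\mG$ be a tree with $2r$ vertices and $n\le r-300$ leaves. Then $\sd(\mG)$ has a complete loop.
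\end{prop}

\begin{proof}
\emph{Step 1: $75$ beads.} Root $\mG$ at a leaf $l_0$. Let each non-leaf select a child, choosing a leaf if possible. The selected edges form chains $m_1,\dots,m_k,\sigma,l$, where $l$ is a leaf and no $m_i$ has a leaf child. Let $d$ be the number of other leaf children of $\sigma$. Summing over the chains, $\sum(k+d+2)=2r-1$ and $\sum(d+1)=n-1$. Hence
\[
\sum(k-d)=2(r-n)+1\ge601.
\]
From a chain with $(k,d)=(1,0)$ take the triple $m_1,\sigma,l$. From any other chain take $\lfloor(k+1)/3\rfloor$ disjoint triples of consecutive vertices among $m_1,\dots,m_k,\sigma$. Each chain gives at least $(k-d)/4$ triples, so there are at least $151$.

For a triple $u,v,q$, let $p$ be the parent of $u$. Discard the triple with $p=l_0$, if there is one. Joining each triple to the triple containing its vertex $p$ gives a forest, so we can choose $75$ pairwise nonadjacent triples. For each of them, pinch $pu$ and $vq$. This creates a circle through $u,v$ and a rail $pq$ off the circles.

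From now on we treat each rail $pq$ as a point. This creates no new leaf. Indeed, either the edge from $p$ to its selected child is still unpaired, or that child begins a chosen triple in the chain of $p$, whose vertex $q$ has children. Also, the remaining children of $u$ and $v$ are not leaves. So the $2r-226$ unpaired edges off the circles form rooted trees. Each has at least two edges and is planted by a single edge, at $l_0$ or on a circle. Apart from their roots, they have at most $n-1$ leaves in all.

\emph{Step 2: a spine.} In these trees let each non-leaf again select a child, now choosing a non-leaf if possible. This divides the edges into paths that run away from the roots and end at leaves. The one-edge paths are our slots; let $S$ be their number. Call the other paths \emph{strands}. An edge of a strand is \emph{inner} if it is neither first nor last. The next-to-last vertex of a strand is its \emph{sink}. All children of a sink are leaves, so no strand starts at a sink. If $L$ is the number of inner edges, then
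\[
L-S\ge(2r-226)-2(n-1)\ge376.
\]

Color the strands with two colors, so that each strand differs in color from the strand on which it starts, if any. List them as follows. First comes the strand from $l_0$, then the other strands of its color that have inner edges, then those of the second color that have inner edges, and then the rest. Pair the last edge of each strand with the first edge of the next. One rail joins the sink to the second vertex of the next strand, and the other joins the leaf to the first vertex. Call these bands \emph{links}.

The circles now lie in $75$ beads, which will not change again. The rest of the rail graph is a tree. It contains an arc, the \emph{spine}, from $l_0$ through all inner edges to the last leaf, which we regard as the top. The two end edges of the spine will remain mirrors. Deleting the unpaired edges leaves one component between any two consecutive unpaired edges of the spine; call these components \emph{nodes}. Each slot is owned by a node. The \emph{weight} of a node is its number of slots, and the node is \emph{heavy} if its weight is positive.

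Each node except the top one contains exactly one spine vertex that is not a sink. Give the node the color of that vertex's strand, and give the top node a third color. Along the spine the color changes at most twice. By construction:
\begin{itemize}
\item[($\dagger$)] Each link has one rail on the spine. Its other rail hangs from a bead or from a node of a different color. If it hangs from a node, the link is straight unless that rail lies below the spine rail.
\end{itemize}

\emph{Step 3: a bounded number of cycles.} Consider the lowest $S$ inner edges and the $S+1$ nodes they join. Mark the first and last of these nodes, and the two ends of an edge where the color changes, if there is one among them. A \emph{gap} is a stretch between consecutive nodes that are heavy or marked. Now mark also the two nodes of largest positive weight and the ends of the two longest gaps (all of them if there are fewer). Apart from the edge where the color changes, the marked nodes cut out at most eight intervals, each of one color.

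In each interval with at least four edges, pinch the first and last edges. Call the resulting circles \emph{cycles}. A node of a cycle is an unmarked node or the union of two. Call the nodes remaining on the spine \emph{static}. Let $W$ be their total weight, and let $A$ be the total number of edges in the two chosen gaps. Consider a heavy node of a cycle, of weight $d$, followed in the upward direction by $k$ edges up to the next heavy node. These edges lie in at most two gaps. Hence
\begin{equation}\label{e:buffer}
d\le W\quad\text{and}\quad k\le A.
\end{equation}

The \emph{total} of a cycle with heavy nodes is the sum of the numbers $d-k$. Start each such cycle at a heavy node where the partial sums are least; this is the usual cycle lemma. All partial sums are then at least the smaller of $0$ and the total. List first the cycles with heavy nodes and nonnegative total, then those with heavy nodes and negative total, and then those without heavy nodes.

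Run through the cycles with heavy nodes in this order, with a counter that starts at $W$ and changes by $d-k$ at each heavy node. Its final value is $S$ minus the number of edges in these cycles. This is at least $A$, and at least the number of edges in the remaining cycles. So the counter stays at least $W$ through the first group, and at least $A$ through the second. By \eqref{e:buffer}:
\begin{itemize}
\item[($\ddagger$)] Just before each heavy node, the counter is at least that node's number $k$.
\end{itemize}
For the first group, this follows because the next value is at least $W\ge d$.

\emph{Step 4: hanging the cycles.} Treat the cycles in order. Let $Z$ have nodes $1,\dots,N$, with edge $i$ going upward from node $i$ to the next. Let $F$ be the number of unused slots of static nodes and of earlier cycles. No cycle will use more slots than it has edges. So $F$ is at least the value of the counter, and $F\ge N$ if $Z$ has no heavy node. In particular $F\ge1$. We define a set of \emph{arrangements} of $Z$, any one of which can be reached from any other by exchanges.

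Suppose first that $F\ge N-3$. Put $s=\min(F,N-1)$, choose $s+1$ edges of $Z$, and keep the others as mirrors. Hang $Z$ in $s$ of the unused slots as a ring. The arrangements are those met in Lemma \ref{l:ring}.

Suppose now that $F\le N-4$. List the $F$ unused slots, then those of node $1$, of node $2$, and so on. For a heavy node $a$, let $j(a)$ be the position of its first slot in the list. By ($\ddagger$), $j(a)\ge a+k$, where $k$ is the number of edges following $a$. For $i\le N-3$, let $s_i$ be the $i$th slot. Its owner therefore precedes node $i$. Let $a_0$ be the first heavy node with $j(a_0)\ge N-2$, and let $s_{N-2}$ be its first slot. Then $1<a_0\le N-3$.

For $1\le w\le N-2$, define the arrangement $\beta_w$ as follows. The edges $w$ and $N-1$ are mirrors. Node $u$ hangs in $s_u$ if $u<w$, and in $s_{u-1}$ if $w<u\le N-2$. Node $N$ hangs in $s_{N-2}$. Every node is then connected to an earlier one, and hence to the spine.

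For a heavy node $a\le a_0$, put $b=\min(j(a),N-2)$, so that $a$ owns $s_b$. Suppose that $a\le w\le b$. In $\beta_w$, node $b+1$ lies below node $a$, while the owners of $s_a,\dots,s_{b-1}$ precede $a$. So the nodes $a,\dots,b$, each with everything hanging in its slots, form a ring. For $w<b$, Lemma \ref{l:ring} leads from $\beta_w$ to $\beta_{w+1}$ and eventually back. Since $j(a)\ge a+k$, every $w\le N-3$ satisfies $a\le w<b$ for some such $a$. We take as arrangements all those met in these rings. They include all $\beta_w$, and the bands on $s_1,\dots,s_{N-3}$ are moved.

We add one more arrangement. In $\beta_{a_0}$, the band on $s_{N-2}$ has a rail from node $N$ to node $a_0$, lying between the mirrors $N-1$ and $a_0$. Its other rail hangs from node $1$, beyond the mirror $a_0$, and the band is not straight. Exchange along the first rail to the mirror $a_0$. By (R) this can be undone. It moves the band, and it places a mirror below node $1$, at the vertex where edge $N$ arrives. Only nodes of $Z$ and of later cycles come to lie below node $1$.

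In both cases $Z$ uses at least $N-3$ slots, and all its hanging bands are moved. Moreover, for each node of $Z$:
\begin{itemize}
\item[(i)] in some arrangement, a mirror lies below all of that node's rails on the cycle;
\item[(ii)] in some arrangement, a mirror of $Z$ separates the node from the static nodes and the earlier cycles.
\end{itemize}
In the first case this holds because each edge of $Z$ is at some time a mirror. In the second case, (i) for node $1$ uses the last arrangement, and (ii) for nodes $N-1$ and $N$ uses $\beta_{a_0}$. The arrangements of different cycles can be changed independently.

\emph{Step 5: the number of mirrors.} The unused slots are mirrors. They are as numerous as those of the lowest $S$ inner edges that are not paired with slots. An interval that gave a cycle thus accounts for at most three mirrors on the cycle and five unused slots. A shorter interval accounts for at most six mirrors. So the eight intervals account for at most $64$ mirrors. The two end edges and the at most two edges where the color changes account for at most five more.

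The remaining edges among the top $L-S$ inner edges form at most two stretches, each of one color. A reversal on the two neighbors of a central edge of a stretch removes two mirrors. By repeating it around the same central edge, we can reduce each stretch to at most two mirrors. So we can lower the number of mirrors in steps of two, from at least $376$ to at most $73$. This number is even, because $2r-226$ is. Stop when it is $74$.

The combinations of arrangements now form a set $\mY$ of mirror systems, mutually reachable by exchanges. More than five mirrors lie on the spine.

\emph{Step 6: the other bands are open.} The bands of Step 1 have one rail on the circle of a bead and the other in $Y$. Each reversal has its rails on the spine, separated by the central mirror. Each pinch of Step 3 has one rail on the spine and one in a cycle, so it is open in an arrangement given by (ii).

Finally consider a link, with spine rail $y$ and other rail $\bar y$. If $y$ is static, it is exposed. By ($\dagger$), $\bar y$ hangs from a bead, or from a static node of another color, or from a cycle. So it lies in another cell, using (ii) in the last case. If $y$ lies on a cycle $Z$, expose it by (i). By ($\dagger$), $\bar y$ does not hang from $Z$. If it hangs from a bead, it is in another cell. If it hangs from a later cycle, (ii) puts it in another cell. Otherwise it is not below $y$, and the link is straight.

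Proposition \ref{p:mirror} now gives a complete loop.
\end{proof}

\section{Achievable Graphs of Maximal Index}

\begin{proof}[Proof of Theorem B]
Suppose that $\mG$ is achieved by $\phi$. By (F3), $\phi$ is parageometric, and $\chi(\mG)\ge1$ by Proposition \ref{p:euler}. If $\chi(\mG)\ge2$, then at least two components are trees, so $n\ge4$. If $\chi(\mG)=1$, then $n\ge3$ by Proposition \ref{p:leaves}. This proves (1). Part (3) follows from (1) and Propositions \ref{p:converse} and \ref{p:realize}.

For (2), add to $\mG$ a total of $\chi(\mG)-1$ components, each consisting of two vertices joined by three edges. The result is a base graph with the same values of $n$ and $\iota$. Proposition \ref{p:few} gives a complete loop, and Proposition \ref{p:realize} shows that $\mG$ is achieved.
\end{proof}

\begin{proof}[Proof of Theorem A]
A connected graph with $\chi\ge1$ is a tree. So (1) and the necessity in (3) follow from Propositions \ref{p:euler} and \ref{p:leaves}. For (2) and the sufficiency in (3), apply Proposition \ref{p:realize} to the loops given by Propositions \ref{p:trees} and \ref{p:corona}.
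\end{proof}

\begin{proof}[Proof of Corollary \ref{c:three}]
A connected graph achieved in rank $3$ has at most six vertices, and the five-vertex case is \cite[Theorem A]{pIII}. For six vertices, our Theorem A forces $n=3=r$. The only achieved graph is then the one obtained by attaching a leaf to each vertex of a three-vertex path.
\end{proof}

\begin{thebibliography}{GJLL98}

\bibitem[BF95]{bf95} M. Bestvina and M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. \textbf{121} (1995), 287--321.

\bibitem[BH92]{bh92} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992), 1--51.

\bibitem[CH12]{ch12} T. Coulbois and A. Hilion, \emph{Botany of irreducible automorphisms of free groups}, Pacific J. Math. \textbf{256} (2012), 291--307.

\bibitem[CL15]{cl15} T. Coulbois and M. Lustig, \emph{Index realization for automorphisms of free groups}, Illinois J. Math. \textbf{59} (2015), 1111--1128.

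\bibitem[GJLL98]{gjll} D. Gaboriau, A. Jaeger, G. Levitt, and M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998), 425--452.

\bibitem[GL95]{gl95} D. Gaboriau and G. Levitt, \emph{The rank of actions on $\mathbb R$-trees}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995), 549--570.

\bibitem[Gui05]{g05} V. Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 847--888.

\bibitem[HM07]{hm07} M. Handel and L. Mosher, \emph{Parageometric outer automorphisms of free groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3153--3183.

\bibitem[HM11]{hm11} M. Handel and L. Mosher, \emph{Axes in outer space}, Mem. Amer. Math. Soc. \textbf{213} (2011), no. 1004.

\bibitem[JL08]{jl08} A. J\"ager and M. Lustig, \emph{Free group automorphisms with many fixed points at infinity}, Geom. Topol. Monogr. \textbf{14} (2008), 321--333.

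\bibitem[LL03]{ll03} G. Levitt and M. Lustig, \emph{Irreducible automorphisms of $F_n$ have north--south dynamics on compactified outer space}, J. Inst. Math. Jussieu \textbf{2} (2003), 59--72.

\bibitem[LL08]{ll08} G. Levitt and M. Lustig, \emph{Automorphisms of free groups have asymptotically periodic dynamics}, J. Reine Angew. Math. \textbf{619} (2008), 1--36.

\bibitem[MS93]{ms93} H. Masur and J. Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. \textbf{68} (1993), 289--307.

\bibitem[PfI]{pI} C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ I: Some unachieved graphs}, New York J. Math. \textbf{21} (2015), 417--463.

\bibitem[PfII]{pII} C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ II: The complete graph in each rank}, arXiv:1301.6645.

\bibitem[PfIII]{pIII} C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ III: Achieved graphs in rank 3}, arXiv:1301.7080.

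\bibitem[PfIV]{pIV} C. Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ IV: Building ideal Whitehead graphs in higher ranks and ideal Whitehead graphs with cut vertices}, arXiv:1511.08933.

\bibitem[Rau79]{r79} G. Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

\end{thebibliography}

\end{document}
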